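\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Co}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\hvol}{\widehat{\operatorname{vol}}}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{setup}[thm]{Setup}
\numberwithin{equation}{section}

\begin{document}

\title[Seshadri constants and boundedness of singularities]{Seshadri constants and boundedness of singularities on Calabi--Yau varieties}
\author{Claude}
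\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the local volume of an $\epsilon$-lc point from below in terms of the volume of an ample real class and its Seshadri constant at that one point. No integral divisor of bounded degree is required, and the varieties concerned do not form a bounded family. On a Calabi--Yau pair the bound is polynomial in a scale-invariant ratio. When this ratio is bounded, we obtain bounds for Cartier indices, denominators of volumes and very ampleness that do not depend on the volume of the divisor.
\end{abstract}

\maketitle
\tableofcontents

The ground field is $\mathbb{C}$, except where we pass to positive characteristic.

\section{Introduction}

Building on \cite{Bir23} and \cite{HLQZ25}, Jiao \cite{Jia25} proved that volumes of integral divisors on $\epsilon$-lc Calabi--Yau pairs of fixed dimension form a discrete set. The proof bounds the singularities in terms of the volume of an ample integral divisor. A Calabi--Yau variety need not carry such a divisor of bounded volume. Recent uniform theorems on Calabi--Yau varieties \cite{HLS26, Xu26} work instead with an ample class rescaled to have volume about one, and with its Seshadri constants on a large open set. We show that the Seshadri constant of such a class at a singular point controls the singularity.

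Write $s(L,x)$ for the Seshadri constant of $L$ at $x$, and $\hvol(x,X,B)$ for the local volume. The first theorem holds for pairs that need not be Calabi--Yau.

\begin{thm}\label{main: local volume}
Fix $d\in\mathbb{N}$ and $\epsilon\in(0,1)$. There exist $c=c(d,\epsilon)>0$ and $M=M(d)\in\mathbb{N}$ with the following property. Let $(X,B)$ be a projective pair of dimension $d$, $x\in X$ a closed point, and $L$ an ample $\mathbb{R}$-divisor such that
\begin{itemize}
\item near $x$, the pair $(X,B)$ is $\epsilon$-lc and the nonzero coefficients of $B$ are at least $\epsilon$,
\item $L-(K_X+B)$ is nef, and
\item $s(L,x)\geq 1$.
\end{itemize}
Then
$$\hvol(x,X,B)\geq c\,(L^d)^{-M}.$$
Moreover, $\lct_x(X,B;D)\geq c\,(L^d)^{-M}$ for every effective $\mathbb{Q}$-Cartier $\mathbb{Q}$-divisor $D$ with $L^{d-1}\cdot D\leq L^d$.
\end{thm}

The classical consequence of $s(L,x)\geq 1$ is $\mult_xX\leq L^d$. This does not bound the local volume: the canonical singularity $A_k$ has multiplicity $2$ and local volume $4/(k+1)$. For very ample $L$ of bounded degree, a uniform lower bound for log canonical thresholds is Birkar's theorem \cite[Theorem 1.8]{Bir21}. In Theorem \ref{main: local volume}, $L$ may be an arbitrarily small multiple of a generator of the Picard group.

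On a Calabi--Yau pair we may rescale $L$ freely, so only the ratio
$$\rho(L,x):=L^d/s(L,x)^d$$
matters. This gives the second theorem.

\begin{thm}\label{main: CY}
Fix $d\in\mathbb{N}$ and $\epsilon\in(0,1)$, and let $c,M$ be as above. Let $(X,B)$ be a $d$-dimensional $\epsilon$-lc Calabi--Yau pair whose nonzero coefficients are at least $\epsilon$, and let $L$ be an ample $\mathbb{R}$-divisor on $X$.
\begin{enumerate}
\item At every closed point $x$ we have $\hvol(x,X,B)\geq c\,\rho(L,x)^{-M}$, and every $\mathbb{Q}$-Cartier integral divisor has Cartier index at most $c^{-1}d^d\rho(L,x)^M$ at $x$.
\item Suppose $\rho(L,x)\leq v$ for all $x$. There is $N=N(d,\epsilon,v)\in\mathbb{N}$ such that, for every $\mathbb{Q}$-Cartier integral divisor $A$ on $X$, the divisor $NA$ is Cartier, $\vol(A)\in\frac1N\mathbb{Z}$ if $A$ is nef, and $NA$ is very ample if $A$ is ample.
\end{enumerate}
\end{thm}

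For klt varieties with $K_X\sim_{\mathbb{Q}}0$, a suitable $\epsilon$ depends only on $d$ by \cite[Lemma 2.48]{Bir19}. The varieties in (2) are unbounded. By \cite{Ste98} they include, for suitable $v$, the products of a fixed singular Calabi--Yau variety with all abelian surfaces of Picard number one.

One would like (2) to hold with no assumption on $\rho$. We do not prove this. Also, unlike \cite{Jia25}, we need the coefficients of $B$ to stay away from zero. The proof uses one recent unrefereed result \cite{OAI26}, in Lemma \ref{lem: maximal ideal} only. It is not needed when $K_X+B$ has bounded Cartier index, in particular when $B=0$ and $K_X\sim0$.

\section{Preliminaries}

Our conventions follow \cite{KM98} and \cite{Laz04}. A \textbf{pair} $(X,B)$ is a normal variety $X$ with an effective $\mathbb{Q}$-divisor $B$ such that $K_X+B$ is $\mathbb{Q}$-Cartier. We write $A_{X,B}(E)$ for the log discrepancy of a prime divisor $E$ over $X$. The pair is $\epsilon$-\textbf{lc} if $A_{X,B}(E)\geq\epsilon$ for all $E$.

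Let $\eta\in X$ be a point, not necessarily closed. The multiplicity $\mult_\eta D$ of a $\mathbb{Q}$-divisor is defined by linearity from the multiplicities of its components. Thus $\mult_\eta\dv(f)=e(\Co_{X,\eta}/(f))$ for $0\neq f\in\fm_\eta$, where $e$ is the Hilbert--Samuel multiplicity. If $D\geq0$ and $x\in\overline{\{\eta\}}$, then $\mult_\eta D\leq\mult_xD$.

\subsection{Seshadri constants}

Let $L$ be an ample $\mathbb{R}$-divisor on a projective variety $X$. Let $\pi$ be the blow-up of the maximal ideal of a closed point $x$, with exceptional Cartier divisor $G$. The \textbf{Seshadri constant} is
$$s(L,x):=\max\{t\mid \pi^*L-tG\text{ is nef}\}=\inf_{C\ni x}\frac{L\cdot C}{\mult_xC},$$
where $C$ runs over irreducible curves. The divisor $\pi^*L-tG$ is ample for $0<t<s(L,x)$. For every subvariety $Z\ni x$,
\begin{equation}\label{eq: degree}
L^{\dim Z}\cdot Z\geq s(L,x)^{\dim Z}\mult_xZ.
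\end{equation}
See \cite[\S5.1]{Laz04}.

\subsection{Local volumes}

\begin{defn}
Let $(X,B)$ be klt at a point $\eta$ of codimension $r\geq1$. The \textbf{local volume} at $\eta$ is
$$\hvol(\eta,X,B):=\inf_{\fa}\ \lct_\eta(X,B;\fa)^r\,e(\fa),$$
where $\fa$ runs over the $\fm_\eta$-primary ideals of $\Co_{X,\eta}$.
\end{defn}

At a closed point this is the normalized volume of \cite{Li18}, by \cite[Theorem 27]{Liu18}. By \cite[Corollary 1.4]{XZ21}, the Cartier index of a $\mathbb{Q}$-Cartier integral divisor at a closed point $x$ of a $d$-dimensional klt pair is at most $d^d/\hvol(x,X,B)$.

The following Izumi type inequality is known at closed points, see \cite{Zhu24}. We include a proof because we need it at all points.

\begin{lemma}\label{lem: Izumi}
Let $(X,B)$ be klt at a point $\eta$ of codimension $r\geq1$, and let $D\geq0$ be a $\mathbb{Q}$-Cartier $\mathbb{Q}$-divisor through $\eta$. Then
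$$\lct_\eta(X,B;D)\geq\frac{\hvol(\eta,X,B)}{(2r+2)^r\mult_\eta D}.$$
\end{lemma}

\begin{proof}
The summation formula for multiplier ideals \cite{Tak06, JM08} reads
$$\mathcal{J}(X,B;(\fa+\fb)^t)=\sum_{t_1+t_2=t}\mathcal{J}(X,B;\fa^{t_1}\fb^{t_2}).$$
It implies $\lct_\eta(\fa+\fb)\leq\lct_\eta(\fa)+\lct_\eta(\fb)$ for nonzero ideals $\fa,\fb\subset\fm:=\fm_\eta$. Since $\fm$ has a reduction with $r$ generators, $\lct_\eta(\fm)\leq r$.

After scaling $D$, we may assume $D=\dv(f)$. Put $t:=\lct_\eta(f)\leq1$, $k:=\lceil1/t\rceil\leq2/t$ and $\fa:=(f)+\fm^k$. Then $\lct_\eta(\fa)\leq t+r/k\leq(r+1)t$. If $y_1,\dots,y_{r-1}$ generate a reduction of $\fm$ modulo $f$, then
$$e(\fa)\leq e(f,y_1^k,\dots,y_{r-1}^k)=k^{r-1}\mult_\eta D.$$
Hence $\hvol(\eta,X,B)\leq(r+1)^r2^{r-1}\,t\mult_\eta D$.
\end{proof}

\begin{lemma}\label{lem: maximal ideal}
Fix $d\in\mathbb{N}$ and $\epsilon\in(0,1)$. There is $t_0=t_0(d,\epsilon)\in(0,1]$ such that $\lct_\eta(X,B;\fm_\eta)\geq t_0$ for every point $\eta$ of positive codimension on an $\epsilon$-lc pair $(X,B)$ of dimension at most $d$.
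\end{lemma}

\begin{proof}
We may assume $X$ is affine. Let $Z:=\overline{\{\eta\}}$, let $T$ be the intersection of $\dim Z$ general hyperplane sections, and let $y\in T\cap Z$. Then $(T,B|_T)$ is $\epsilon$-lc, and the ideal of $Z$ restricts to $\fm_y$ near $y$. Restricting a log resolution to $T$ gives $\lct_\eta(X,B;\fm_\eta)\geq\lct_y(T,B|_T;\fm_y)$. So we may assume $\eta$ is closed.

The main theorem of \cite{OAI26} is the following. Let $(Y,\Delta)$ be $\epsilon$-lc, and let $Y\to W$ be a Fano type contraction with $\dim W>0$ and $-(K_Y+\Delta)$ nef over $W$. Then through each point of $W$ there is locally an effective Cartier divisor whose pullback has log canonical threshold bounded below in terms of $\dim Y$ and $\epsilon$. We apply this to the identity morphism of $X$.
\end{proof}

Suppose that $I(K_X+B)$ is Cartier for a fixed $I\in\mathbb{N}$. Then the closed point case, with $t_0$ depending on $d$ and $I$, follows from \cite[Theorem 1.8]{Bir19} instead. Indeed, applied on a plt blow-up of $\eta$, that theorem gives an lc pair $(X,B^+)$ which is not klt at $\eta$, with $B^+\geq B$ and $m(K_X+B^+)$ Cartier at $\eta$ for a bounded $m$. Then $mI(B^+-B)$ is a Cartier divisor through $\eta$ with threshold at least $1/(mI)$.

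\subsection{The Frobenius trace}\label{sec: trace}

We refer to \cite{BS13} for the facts recalled here. Let $(X,B)$ be a pair over an algebraically closed field of characteristic $p>0$, with $(p-1)(K_X+B)$ Cartier. Duality for the Frobenius morphism $F$ gives the \textbf{trace}
$$\phi\colon F_*\Co_X((1-p)(K_X+B))\longrightarrow\Co_X.$$
Trivialize the line bundle over a local ring $R$ of $X$. Then $\phi$ is an additive map with $\phi(a^pu)=a\phi(u)$. It extends to the function field, and it generates $\Hom_R(F_*R((p-1)B),R)$ as an $F_*R$-module.

Let $E$ be a prime divisor over $\Spec R$ with $A:=A_{X,B}(E)\geq0$. Then
\begin{equation}\label{eq: trace}
\ord_E\phi(u)\geq\frac{\ord_E(u)}{p}-A.
\end{equation}
Indeed, on a normal model containing $E$, the map $\phi$ is the trace attached to the crepant pullback of $(X,B)$. So $\phi(u)=\psi(y^{(p-1)(1-A)}u)$, where $y$ is a uniformizer of the valuation ring $\Co$ of $E$ and $\psi\in\Hom_{\Co}(F_*\Co,\Co)$. Hence $\ord_E\phi(u)\geq\lfloor(\ord_E(u)+(p-1)(1-A))/p\rfloor$, which gives \eqref{eq: trace}.

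A general reduction modulo $p$ of a complex klt pair is strongly $F$-regular \cite[Corollary 3.4]{Tak04}. We use only one property of a strongly $F$-regular pair $(R,\Delta)$: the natural map $R\to F^e_*R(\lceil(p^e-1)\Delta\rceil)$ splits for some $e\geq1$.

\section{Proof of main results}

By a \textbf{Calabi--Yau pair} we mean a projective lc pair $(X,B)$ with $K_X+B\sim_{\mathbb{Q}}0$. For $\epsilon$-lc Calabi--Yau pairs of fixed dimension, the discreteness theorem of \cite{Jia25} suggests two questions.
\begin{enumerate}
\item Are the local volumes uniformly bounded away from zero? If so, volumes of integral divisors have a common denominator.
\item Is this true at least at the points $x$ where $\rho(L,x)$ is bounded for some ample class $L$?
\end{enumerate}
We answer (2) when the coefficients of $B$ stay away from zero. For such pairs, (1) can therefore fail only at points lying on curves $C$ with $L\cdot C/\mult_xC$ much smaller than $(L^d)^{1/d}$, for every ample $L$. For comparison, let $X$ be canonical with $K_X\sim_{\mathbb{Q}}0$, and suppose it has no nontrivial rational fibration whose very general fibre is not of general type. Then $\rho(L,x)$ is bounded at very general points by \cite[Lemma 3.2]{HLS26}. We do not know how to treat the special points.

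Bounded multiples of $L$ need not be integral, so we cannot embed $X$ with bounded degree. We produce sections of large multiples of $L$ instead, as minors of the Frobenius trace pairing in characteristic $p\gg0$. These minors have controlled degree (Lemma \ref{lem: minors}), and they have no common zero where the singularities are already known to be mild (Lemma \ref{lem: rank}). At a point of very small local volume they vanish too much for B\'ezout's theorem (Theorem \ref{thm: induction}). We conclude by induction on codimension.

The use of Seshadri constants to separate Frobenius jets comes from \cite{MS14}. The rank of the trace pairing is the first Frobenius splitting number of the pair \cite{BST12}, and the question of bounding splitting numbers uniformly in $p$ was raised in \cite{CST18}. The use of differential operators to study Frobenius splittings goes back to \cite{Smi95}.

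\begin{setup}\label{setup}
Let $X,B,x,L$ be as in Theorem \ref{main: local volume}, with $d\geq2$. After adding a small ample class to $L$, which at most doubles $L^d$, we may assume that $L$ is a $\mathbb{Q}$-divisor, $L-(K_X+B)$ is ample, and $s(L,x)>1$. We add to $B$ an effective $\mathbb{Q}$-divisor which avoids $x$ and is $\mathbb{Q}$-linearly equivalent to $L-(K_X+B)$. This changes nothing near $x$. Now there is $n\in\mathbb{N}$ such that $nB$ is integral, $nL$ is very ample, and
$$n(K_X+B)\sim nL.$$
We have no bound for $n$, and no constant below depends on it.

Choose $\sigma_0\in H^0(X,nL)$ not vanishing at $x$, and $z_1,\dots,z_d\in\fm_x$ generating a reduction of $\fm_x$. Let $U$ be a small affine neighbourhood of $x$ on which $\sigma_0$ has no zero, the $z_i$ are regular with $x$ as their only common zero, and $(X,B)$ is $\epsilon$-lc with nonzero coefficients at least $\epsilon$. On $U$ put
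$$\Gamma:=\dv(dz_1\wedge\dots\wedge dz_d)+B.$$
This divisor is effective and $n\Gamma\sim n(K_U+B)\sim0$. We write $n\Gamma=\dv(\gamma)$.
\end{setup}

We measure the singularities of $(X,B)$ by the log canonical thresholds of $\Gamma$.

\begin{lemma}\label{lem: polar}
In Setup \ref{setup}, $\mult_x\Gamma\leq d\mult_xX\leq d\,L^d$.
\end{lemma}

\begin{proof}
Let $\sum m_iG_i$ be the exceptional divisor of the normalized blow-up of $\fm_x$. The map $[z_1:\dots:z_d]$ sends each $G_i$ finitely onto $\mathbb{P}^{d-1}$. So every $z_j$ has order $m_i$ along $G_i$, and the ratios $z_j/z_1$, $j\geq2$, restrict to a transcendence basis of $\mathbb{C}(G_i)$. Therefore
$$dz_1\wedge\dots\wedge dz_d=z_1^d\,\frac{dz_1}{z_1}\wedge d\Big(\frac{z_2}{z_1}\Big)\wedge\dots\wedge d\Big(\frac{z_d}{z_1}\Big)$$
has order $dm_i-1$ along $G_i$. This means $\ord_{G_i}\Gamma=dm_i-A_{X,B}(G_i)\leq dm_i$.

By \cite{Ree61}, there are $\delta_i>0$ with $\mult_xX=\sum\delta_im_i$ and $\mult_x\dv(f)=\sum\delta_i\ord_{G_i}(f)$ for all $f\neq0$. This proves the first inequality. The second is \eqref{eq: degree}.
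\end{proof}

The next two lemmas are over an algebraically closed field $k$ of characteristic $p$. The point of the first is that the degree of a minor does not depend on its size.

\begin{lemma}\label{lem: minors}
Let $X$ be a normal $d$-dimensional variety over $k$, let $\mathcal{L},\mathcal{N}$ be line bundles, and let $\phi\colon F_*\mathcal{N}^{-1}\to\Co_X$ be $\Co_X$-linear. Let $0\neq\sigma\in H^0(\mathcal{L}^2\otimes\mathcal{N})$ and $f_1,\dots,f_h,g_1,\dots,g_h\in H^0(\mathcal{L})$. Then
$$\sigma^{p^{d-1}}\det\Big(\phi\Big(\frac{f_ig_j}{\sigma}\Big)\Big)_{1\leq i,j\leq h}$$
is a regular section of $(\mathcal{L}^2\otimes\mathcal{N})^{p^{d-1}}$.
\end{lemma}

\begin{proof}
Each $f_ig_j/\sigma$ is a rational section of $\mathcal{N}^{-1}$, so the determinant is a rational function. It suffices to bound its pole along a prime divisor. Let $\Co$ be the local ring of that divisor, $y$ a uniformizer and $\kappa$ the residue field, and trivialize the line bundles over $\Co$.

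Consider the free $\Co$-modules $F_*\Co\subset F_*(\sigma^{-1}\Co)$. Since $[\kappa:\kappa^p]=p^{d-1}$, their quotient has length $p^{d-1}\ord(\sigma)$. So there are a basis $e_l$ of $F_*\Co$ and integers $a_l\geq0$ with $\sum a_l=p^{d-1}\ord(\sigma)$ such that the elements $y^{-a_l}\cdot e_l$ form a basis of $F_*(\sigma^{-1}\Co)$.

The function $(u_1,\dots,u_h)\mapsto\det(\phi(u_ig_j))$ is $\Co$-multilinear and alternating, and it takes values in $\Co$ when all $u_i\in F_*\Co$. Expanding $u_i=f_i/\sigma$ in the second basis shows that the pole has order at most $\sum a_l$.
\end{proof}

\begin{lemma}\label{lem: rank}
Let $(R,\fm)$ be the local ring at a closed point of a $d$-dimensional pair $(X,B)$ over $k$. Assume that $n$ divides $p-1$, that $nB$ is integral, and that the nonzero coefficients of $B$ are at least $\epsilon$. Let $z_1,\dots,z_d\in R$ satisfy $dz_1\wedge\dots\wedge dz_d\neq0$. Put $\Gamma:=\dv(dz_1\wedge\dots\wedge dz_d)+B$, and assume that $n\Gamma=\dv(\gamma)$ and that $(R,B+\lambda\Gamma)$ is strongly $F$-regular for some $\lambda\in(0,1]$.

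If $\phi$ is the trace of $(X,B)$, then the $k$-bilinear form
$$R/\fm^{[p]}\times R/\fm^{[p]}\longrightarrow k,\qquad(u,u')\longmapsto\phi(uu')^p\bmod\fm,$$
has rank at least $\binom{m+d}{d}$, where $j:=\lfloor\lambda(p-1)/n\rfloor$ and $m:=\lfloor\epsilon jn/2\rfloor$.
\end{lemma}

\begin{proof}
Put $R':=R((p-1)B)$ and $\mathcal{H}:=\Hom_R(F_*R',R)$. As $\phi$ generates $\mathcal{H}$, the rank equals $\dim_kR/I$, where
$$I:=\{u\in R\mid\psi(u)\in\fm\text{ for all }\psi\in\mathcal{H}\}.$$

First we show that $\gamma^j\notin I$. For every $e\geq1$ we have
$$p^{e-1}\big((p-1)B+jn\Gamma\big)\leq(p^e-1)(B+\lambda\Gamma).$$
So the split map $R\to F^e_*R(\lceil(p^e-1)(B+\lambda\Gamma)\rceil)$ factors through $F_*(\gamma^{-j}R')$. Hence there is an $R$-linear map $\psi_0\colon F_*(\gamma^{-j}R')\to R$ with $\psi_0(1)=1$. The map $u\mapsto\psi_0(\gamma^{-j}u)$ lies in $\mathcal{H}$ and sends $\gamma^j$ to $1$.

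Let $\partial_1,\dots,\partial_d$ be the derivations of the function field dual to $dz_1,\dots,dz_d$. We claim that $\gamma^j\partial^\alpha$ preserves $R'$ whenever $|\alpha|\leq m$. This can be checked along each prime divisor $D$. Let $a$ and $b$ be the coefficients of $D$ in $\Gamma-B$ and in $B$. By Cramer's rule, the vector field $\partial_i$ has a pole of order at most $a$ along $D$. If $a=b=0$, it preserves the local ring of $D$, and we are done. Otherwise $a\geq1$ or $b\geq\epsilon$, and $\partial_i$ lowers $\ord_D$ by at most $a+1\leq2(a+b)/\epsilon$. Then $\partial^\alpha$ lowers $\ord_D$ by at most $jn(a+b)=\ord_D(\gamma^j)$. This proves the claim.

The operator $\gamma^j\partial^\alpha$ is linear over $p$-th powers. By the claim, $\psi\circ\gamma^j\partial^\alpha\in\mathcal{H}$ for all $\psi\in\mathcal{H}$. Suppose $Q(z)\in I$ for a nonzero polynomial $Q\in k[T_1,\dots,T_d]$ of degree at most $m$. Let $T^\alpha$ be a monomial of $Q$ of top degree. Since $m<p$, the derivative $\partial^\alpha Q(z)$ is a nonzero constant. It follows that $\gamma^j\in I$, a contradiction. Thus the polynomials of degree at most $m$ inject into $R/I$.
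\end{proof}

We return to characteristic zero and prove the inductive step.

\begin{thm}\label{thm: induction}
There is $c_1=c_1(d,\epsilon)>0$ with the following property. In Setup \ref{setup}, let $\eta$ be a point of codimension $r\geq2$ whose closure $Z$ contains $x$. Suppose that $(U,B+\lambda\Gamma)$ is klt on $\Spec\Co_{X,\eta}\setminus\{\eta\}$ for a rational number $\lambda\in(0,1]$. Then
$$\hvol(\eta,X,B)\geq c_1\,\lambda^{d^3}(L^d)^{1-d}.$$
\end{thm}

\begin{proof}
\emph{Step 1. A divisor over $\eta$.} Let $\fa$ be an $\fm_\eta$-primary ideal, and let $E$ be a prime divisor computing $\lct_\eta(X,B;\fa)$. Its centre is $Z$. Put $A:=A_{X,B}(E)$ and
$$\fa_t:=\{f\in\Co_{X,\eta}\mid\ord_Ef\geq t\},\qquad \ell(t):=\operatorname{length}(\Co_{X,\eta}/\fa_t).$$
Let $\nu:=\lim_{t\to\infty}r!\,\ell(t)/t^r$, which is positive. Since $\fa^i\subset\fa_{i\ord_E\fa}$, we have $e(\fa)\geq(\ord_E\fa)^r\nu$, and so $\lct_\eta(\fa)^re(\fa)\geq A^r\nu$. It is therefore enough to bound $A^r\nu$ from below.

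Choose $w\in\fm_\eta$ with $b:=\ord_Ew=\ord_E\fm_\eta$. By Lemma \ref{lem: maximal ideal},
\begin{equation}\label{eq: b}
b\leq A/t_0.
\end{equation}
Put $\beta:=(\epsilon\lambda/3)^d/d!$, and define $\tau>0$ by
\begin{equation}\label{eq: tau}
\nu\,b\,\tau^{r-1}=\beta/4.
\end{equation}

Let $V\subset U$ be a small affine neighbourhood of $\eta$ such that $(V\setminus Z,B+\lambda\Gamma)$ is klt. Since $E$ computes a log canonical threshold on a klt pair, \cite[Corollary 1.4.3]{BCHM10} gives a projective birational morphism $Y\to V$ from a normal variety, whose only exceptional divisor is $E$ and on which $-E$ is $\mathbb{Q}$-Cartier and relatively ample.

\medskip
\emph{Step 2. Reduction modulo $p$.} Spread out all these data over a finitely generated subring of $\mathbb{C}$. We pass to a general geometric closed fibre of characteristic $p\equiv1\pmod n$, and keep the same notation. There are such fibres for arbitrarily large $p$, and we will let $p$ tend to infinity with the complex data fixed.

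On a general fibre, $X$ and $Y$ are normal varieties, $Z$ and $E$ are integral, and $n(K_X+B)\sim nL$. The formulas for $\Gamma$ in Setup \ref{setup} remain valid, and the numbers $L^d$, $L^{d-r}\cdot Z$, $A$ and $b$ are unchanged. We may also assume the following.
\begin{enumerate}
\item[(a)] The pair $(V\setminus Z,B+\lambda\Gamma)$ is strongly $F$-regular.
\item[(b)] The whole function $\ell$ is unchanged.
\item[(c)] For $a:=(d+1)(p-1)$, the sheaf $F_*\Co_X(aL)$ is generated by global sections on an open set $W$ containing $x$, and hence containing $\eta$.
\end{enumerate}
Property (a) was recalled in \S\ref{sec: trace}.

For (b), the sheaves $\Co_Y(-tE)$ are finitely many up to twisting by powers of one relatively ample line bundle. By relative Serre vanishing and generic flatness, their direct images commute with passage to a general fibre, for all $t\geq0$ at once. The associated graded ring of the resulting filtration is a finitely generated $\Co_{Z\cap V}$-algebra. By generic freeness its graded pieces keep their ranks, which are the numbers $\ell(t+1)-\ell(t)$.

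For (c), recall that $s(L,x)>1$, so $\pi^*L-G$ is ample on the blow-up of $\fm_x$. We apply Serre vanishing on the model of this blow-up. It shows that $H^0(X,iL)\to\Co_X(iL)\otimes\Co_X/\fm_x^i$ is surjective on all fibres, for all $i$ divisible by $n$ and larger than a bound independent of $p$. There is also $i_0$, independent of $p$, with $\fm_x^{i_0+1}=(z_1,\dots,z_d)\fm_x^{i_0}$. For $p-1>i_0$ this gives
$$\fm_x^a\subset(z_1,\dots,z_d)^{d(p-1)+1}\subset\fm_x^{[p]}.$$
The fibre of $F_*\Co_X(aL)$ at a closed point $y$ is $\Co_X(aL)\otimes\Co_X/\fm_y^{[p]}$, so (c) holds for large $p$.

\medskip
\emph{Step 3. The linear system of minors.} Let $\phi\colon F_*\Co_X((1-p)L)\to\Co_X$ be the trace of $(X,B)$. Put
$$h:=\lceil\beta p^d\rceil,\qquad\sigma:=\sigma_0^{(2a+p-1)/n},\qquad q:=(2a+p-1)p^{d-1}\leq(2d+3)p^d.$$
By Lemma \ref{lem: minors}, any $f_1,\dots,f_h,g_1,\dots,g_h\in H^0(X,aL)$ give a section of $qL$. Let $\fb\subset\Co_X$ be the base ideal of all these sections. On $U$ we trivialize $nL$ by $\sigma_0$. There $\fb$ is generated by the determinants $\det(\phi(f_ig_j))$.

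Let $y$ be a closed point of $(V\cap W)\setminus Z$. For large $p$, the integer $m$ of Lemma \ref{lem: rank} is at least $\epsilon\lambda p/3$. So by (a) the trace pairing on $\Co_{X,y}/\fm_y^{[p]}$ has rank at least $h$. By (c), one of our determinants is nonzero at $y$. Hence, writing $(R,\fm)$ for the local ring at $\eta$, the ideal $\fb R$ is $\fm$-primary or trivial. In the second case we put $e(\fb R):=0$.

We claim that
\begin{equation}\label{eq: Bezout}
(\ord_E\fb)^r\,\nu\leq e(\fb R)\leq q^rL^d.
\end{equation}
The first inequality follows as in Step 1, using (b). For the second, blow up $\fb$. Let $G'$ be the exceptional divisor and $H$ the pullback of $L$, so that $qH-G'$ is base point free. Then
$$q^rL^d-(qH-G')^r\cdot H^{d-r}=\sum_{i=0}^{r-1}G'\cdot(qH-G')^i\cdot(qH)^{r-1-i}\cdot H^{d-r}.$$
The left side is at most $q^rL^d$. On the right, every component of $G'$ contributes nonnegatively to every term. The components with image $Z$ contribute $e(\fb R)\,(L^{d-r}\cdot Z)$ to the term $i=r-1$. Since $L^{d-r}\cdot Z\geq1$ by \eqref{eq: degree}, the claim follows.

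\medskip
\emph{Step 4. The order of the minors along $E$.} Put $t:=\lceil p\tau\rceil$, and let $\mu$ be the minimal number of generators of the $R$-module $F_*(R/\fa_t)$. The residue field of $R$ has degree $p^{d-r}$ over its subfield of $p$-th powers. Also $w^p\in\fm^{[p]}$ and $(\fa_t:w^p)=\fa_{t-pb}$. Hence
$$\mu=p^{d-r}\operatorname{length}\big(R/(\fa_t+\fm^{[p]})\big)\leq p^{d-r}\big(\ell(t)-\ell(t-pb)\big).$$
By (b), the function $\ell$ does not depend on $p$. Using \eqref{eq: tau}, we get
$$\limsup_{p\to\infty}\frac{\mu}{p^d}\leq\frac{\nu}{r!}\big(\tau^r-\max\{\tau-b,0\}^r\big)\leq\nu\,b\,\tau^{r-1}=\frac{\beta}{4}.$$
So $h-\mu\geq\beta p^d/2$ for large $p$.

Choose $e_1,\dots,e_\mu\in R$ whose images generate $F_*(R/\fa_t)$. Given $f_i,g_j\in R$, write
$$f_i=\sum_{l=1}^{\mu}u_{il}^p\,e_l+f_i',\qquad u_{il}\in R,\quad f_i'\in\fa_t.$$
Expand $\det(\phi(f_ig_j))$ multilinearly in the rows. A term in which some $e_l$ occurs twice vanishes. Every other term has at least $h-\mu$ rows of the form $(\phi(f_i'g_j))_j$. By \eqref{eq: trace}, the entries of such a row have order at least $\tau-A$ along $E$. All other entries lie in $R$. Thus, if $\tau\geq2A$,
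\begin{equation}\label{eq: order}
\ord_E\fb\geq(h-\mu)(\tau-A)\geq\frac{\beta\tau}{4}\,p^d.
\end{equation}

\medskip
\emph{Step 5. Conclusion.} Put $K:=\big(4(2d+3)/\beta\big)^rL^d$, so that $K\geq1$. Suppose $\tau\geq2A$. Then \eqref{eq: Bezout} and \eqref{eq: order} give $\nu\tau^r\leq K$. Dividing by \eqref{eq: tau} and using \eqref{eq: b}, we obtain
$$\tau\leq\frac{4Kb}{\beta}\leq\frac{4K}{\beta t_0}\,A.$$
The bound $\tau\leq4KA/(\beta t_0)$ is trivially true when $\tau<2A$. Substituting it and \eqref{eq: b} into \eqref{eq: tau} yields, in both cases,
$$A^r\nu\geq\Big(\frac{\beta t_0}{4}\Big)^rK^{1-r}.$$
The right side is $\lambda^{dr^2}(L^d)^{1-r}$ times a positive constant depending only on $d,r,\epsilon$. Since $r\leq d$, $\lambda\leq1$ and $L^d\geq1$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main: local volume}]
If $d=1$, then $\hvol(x,X,B)=A_{X,B}(x)\geq\epsilon$. Assume $d\geq2$ and use Setup \ref{setup}. For $1\leq r\leq d-1$, we construct rational numbers $\lambda_r\in(0,1]$ such that
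\begin{itemize}
\item $(U,B+\lambda_r\Gamma)$ is klt at every point of codimension at most $r$ whose closure contains $x$, and
\item $\lambda_r\geq c'_r(L^d)^{-M_r}$, where $c'_r>0$ depends only on $d,\epsilon$, and $M_r$ only on $d$.
\end{itemize}
By Lemma \ref{lem: polar}, the components of $\Gamma$ through $x$ have coefficient at most $dL^d$. Those of $B$ have coefficient at most $1-\epsilon$. So any rational $\lambda_1$ with $\epsilon/(2dL^d)\leq\lambda_1<\epsilon/(dL^d)$ works.

Suppose $2\leq r\leq d$ and $\lambda_{r-1}$ is constructed. Let $\eta$ be a point of codimension $r$ whose closure contains $x$. Every other point of $\Spec\Co_{X,\eta}$ has smaller codimension, and its closure contains $x$. So Theorem \ref{thm: induction} gives
\begin{equation}\label{eq: step}
\hvol(\eta,X,B)\geq c_1\lambda_{r-1}^{d^3}(L^d)^{1-d}.
\end{equation}
Since $\mult_\eta\Gamma\leq\mult_x\Gamma\leq dL^d$, Lemma \ref{lem: Izumi} gives
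$$\lct_\eta(X,B;\Gamma)\geq\frac{c_1}{d(2d+2)^d}\,\lambda_{r-1}^{d^3}(L^d)^{-d}.$$
This bound does not depend on $\eta$. If $r<d$, let $\theta$ be the minimum of this bound and $\lambda_{r-1}$, and choose a rational $\lambda_r\in[\theta/2,\theta)$. If $r=d$, then $\eta=x$, and \eqref{eq: step} is the required bound for the local volume.

Finally, return to the original $L$, and let $D$ be as in the statement. By \eqref{eq: degree}, $\mult_xD\leq L^{d-1}\cdot D\leq L^d$. The bound for $\lct_x(X,B;D)$ follows from Lemma \ref{lem: Izumi}, after decreasing $c$ and increasing $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main: CY}]
Since $K_X+B\equiv0$, Theorem \ref{main: local volume} applies at $x$ to $L/s(L,x)$, whose volume is $\rho(L,x)$. Together with \cite[Corollary 1.4]{XZ21}, this proves (1).

For (2), put $N_0:=\lfloor c^{-1}d^dv^M\rfloor!$. By (1), $N_0A$ is Cartier. If $A$ is nef, then $\vol(A)=A^d\in N_0^{-d}\mathbb{Z}$. If $A$ is ample, then so is $N_0A-(K_X+B)$. By \cite[Theorem 1.1 and Lemma 1.2]{Kol93}, $N_1N_0A$ is then very ample for some $N_1$ depending only on $d$. We take $N:=N_1N_0^d$.
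\end{proof}

\end{document}
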